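\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\calI}{\mathcal I}
\newcommand{\dotT}{\dot T^*}
\newcommand{\spos}{\mathrm{pos}}
\newcommand{\sneg}{\mathrm{neg}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cauchy evolution for arbitrary metric variations]{Wavefront sets of Cauchy evolution for arbitrary metric variations}
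\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Strohmaier determined the operator-valued wavefront set of the Cauchy evolution along a finite-dimensional family of Lorentzian metrics, provided that every null geodesic detects some first-order variation in the family. We remove this hypothesis. For every smooth family, and for all admissible Sobolev exponents apart from one endpoint, the wavefront set is characterised by a homological condition of Petrovsky type on Taylor polynomials of the generating functions of null propagation. It can be strictly larger than the closure of the set of ray covectors. That closure is exactly the H\"older wavefront set for orders between one and three times the Sobolev loss, and this range is optimal.
We also show that the hypothesis is necessary for smoothing: it holds as soon as averaging over the $N$ parameters gains more than $N/2$ derivatives. Finally, we extend the polar-cone bounds to null-positive variations of arbitrarily small support. The results apply to Dirac operators as well.
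\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $(M,g_0)$ be a globally hyperbolic spacetime with compact Cauchy surfaces. The Cauchy evolution of a wave equation on $M$ is a singular function of the metric, because a change of metric displaces the null geodesics. Strohmaier \cite{S} computed the wavefront set of this function, motivated by the microlocal spectrum condition of \cite[Definition 7]{Stress}. His theorem requires that no null geodesic be insensitive, to first order, to all the variations considered. This fails whenever some null geodesic misses the region in which the metric is varied. Our purpose is to find the wavefront set without such a requirement.

We work in the setting of \cite[Section 1]{S}. Let $g_b$, $b\in B\subset\R^N$, be a smooth family of globally hyperbolic metrics of signature $(+,-,\ldots,-)$, and let $P_b$ be a smooth family of operators on a vector bundle, normally hyperbolic for $g_b$. Both are independent of $b$ outside a compact set. Let $\Sigma_\pm=\{t=t_\pm\}$, $t_-<t_+$, be level sets of a common Cauchy temporal function, and put $n=\dim\Sigma_\pm$. The Cauchy evolution
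\[
 U_b:\calH^r(\Sigma_-)\longrightarrow\calH^r(\Sigma_+),\qquad
 \calH^r=H^{r+\frac12}\oplus H^{r-\frac12},
\]
is strongly continuous in $b$. Its components are $U_b^\sigma=U_b\Pi_b^\sigma$, $\sigma\in\{\spos,\sneg\}$, where $\Pi_b^\spos$ and $\Pi_b^\sneg$ are the microlocal projections onto the past- and future-directed null covectors. Null propagation on the sheet $\sigma$ is a homogeneous canonical map $\kappa_b^\sigma:\dotT\Sigma_-\to\dotT\Sigma_+$.

If $\gamma_{b,\rho}$ is the affinely parametrised null geodesic from $\Sigma_-$ to $\Sigma_+$ determined by the future-directed lift of $\rho\in\dotT\Sigma_-$, its \emph{ray covector} is
\[
 A_{b,\rho}(v)=\frac12\int_{\gamma_{b,\rho}}(\partial_vg_b)(\dot\gamma_{b,\rho},\dot\gamma_{b,\rho}),\qquad v\in T_bB.
\]
Put $\tau_b^\sneg(\rho)=A_{b,\rho}$ and $\tau_b^\spos(\rho)=-A_{b,-\rho}$. Let $\Gamma_\sigma\subset\dotT B$ be the set of all $(b,\tau_b^\sigma(\rho))$ with nonzero covector, and let $\overline\Gamma_\sigma$ be its closure in $\dotT B$. We abbreviate the wavefront set with values in $\calL(\calH^r,\calH^s)$ to $\WF_{r,s}$. The hypothesis of \cite{S} is
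\begin{equation}\tag{A}\label{A}
 A_{b,\rho}\ne0\qquad\text{for all }b\in B,\ \rho\in\dotT\Sigma_-.
\end{equation}
By \cite[Theorem 1]{S}, it implies that $U$ is a distribution on $B$ with values in smooth kernels and that $\WF_{r,s}(U^\sigma)=\Gamma_\sigma$ for all $r,s$.

Call $(r,s)$ \emph{subcritical} if $U\in\calD'(B;\calL(\calH^r,\calH^{s'}))$ for some $s'>s$. Every pair with $s<r$ is subcritical, and under \eqref{A} all pairs are. For given $r$, at most one $s$ for which $\WF_{r,s}(U)$ is defined fails to be subcritical.

One might expect $\WF_{r,s}(U^\sigma)=\overline\Gamma_\sigma$ in general. This is false, and the correct answer involves the complex domain. Let $D$ be the closed unit ball of $\R^N$. For a real polynomial $q$ in $N$ variables put
\[
 \Omega_q=\Big\{w\in\C^N:\ |w|\le1,\quad \Im q(w)+\Re(w\cdot w)\ge\tfrac12\Big\}.
\]
This set contains the real sphere $\partial D$. We say that $q$ satisfies the \emph{Petrovsky condition} if
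\[
 [\partial D]=0\quad\text{in }H_{N-1}(\Omega_q;\R).
\]

The relevant polynomials come from generating functions of $\kappa_b^\sigma$. These are smooth real functions $S(b,\theta)$, $\theta=(x,\eta)$, defined in local coordinates and homogeneous of degree one in $\eta$, with $\det\partial_x\partial_\eta S\ne0$ and
\begin{equation}\label{eq:S}
 \kappa_b^\sigma(\partial_\eta S,\eta)=(x,\partial_xS),\qquad
 \partial_bS=\tau_b^\sigma(\partial_\eta S,\eta).
\end{equation}
An \emph{atlas at $b_0$} consists of finitely many such $S_j$, defined for $b$ near $b_0$, and compact subsets $\Theta_j$ of their domains in $\{|\eta|=1\}$, whose interiors represent all directions in $\dotT\Sigma_-$ at $b=b_0$. Atlases always exist; see Section~\ref{sec:local}.

\begin{theorem}[Exact parameter wavefront sets for arbitrary families]\label{thm:main}
Let $(r,s)$ be subcritical, let $(b_0,\zeta_0)\in\dotT B$, and let $(S_j,\Theta_j)$ be any atlas at $b_0$ for the sheet $\sigma$. Then $(b_0,\zeta_0)\notin\WF_{r,s}(U^\sigma)$ if and only if $(b_0,\zeta_0)$ has a neighbourhood $O$ with the following property. For every integer $d\ge1$ there is $R_d$ such that the polynomial
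\begin{equation}\label{eq:q}
 q(w)=\lambda\sum_{1\le|\alpha|\le d}\frac{\partial_b^\alpha S_j(b,\theta)}{\alpha!}\Big(\frac wR\Big)^\alpha-R\,\zeta\cdot w
\end{equation}
satisfies the Petrovsky condition for all $j$, $\theta\in\Theta_j$, $(b,\zeta)\in O$, $R\ge R_d$ and $0<\lambda\le R^d$. Moreover,
\[
 \WF_{r,s}(U)=\WF_{r,s}(U^\spos)\cup\WF_{r,s}(U^\sneg).
\]
\end{theorem}

In particular, $\calW_\sigma:=\WF_{r,s}(U^\sigma)$ is the same for all subcritical pairs. It depends only on the maps $\kappa_b^\sigma$, and not on the bundle or the lower-order terms. In Section~\ref{sec:parity} we give families for which equality with $\overline\Gamma_\sigma$ over a point depends on the parity of a dimension, as in Huygens' principle.

The set $\overline\Gamma_\sigma$ describes the strongest singularities. Write $\WF^\nu_{r,s}$ for the H\"older--Zygmund wavefront set of order $\nu$, defined in Section~\ref{sec:notation}.

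\begin{theorem}[Wavefront sets of finite order]\label{thm:finite}
For every smooth family and $\delta=r-s>0$,
\[
 \WF^\nu_{r,s}(U^\sigma)=
 \begin{cases}\varnothing,&\nu\le\delta,\\
 \overline\Gamma_\sigma,&\delta<\nu\le3\delta.\end{cases}
\]
The same holds for $U$ with $\overline\Gamma_\spos\cup\overline\Gamma_\sneg$. In particular $\overline\Gamma_\sigma\subset\calW_\sigma$.
\end{theorem}

An example in \cite[Section 4.1]{S} shows that smoothing can fail when \eqref{A} fails. We prove that it always does.

\begin{theorem}[Threshold for smoothing]\label{thm:smoothing}
The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{A} holds.
\item[(b)] The operator $\int\varphi(b)U_b\,\der b$ has a smooth kernel for all $\varphi\in C_0^\infty(B)$.
\item[(c)] For some $r,s$ with $s-r>N/2$, all these operators map $\calH^r$ into $\calH^s$.
\end{enumerate}
\end{theorem}

Both thresholds are optimal. By Section~\ref{sec:sharp}, the equality in Theorem~\ref{thm:finite} can fail for every $\nu>3\delta$, and a gain of exactly $N/2$ derivatives is possible without \eqref{A}.

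The wavefront set is explicit in two opposite degenerate situations. We say that a zero $(b_0,\rho_0)$ of $\tau^\sigma$ is of \emph{finite type} if, for some $c>0$, $p\ge1$ and all $b$ near $b_0$,
\begin{equation}\label{eq:type}
 |\tau_b^\sigma(\rho_0)|+\dist\big(\kappa_b^\sigma(\rho_0),\kappa_{b_0}^\sigma(\rho_0)\big)\ge c|b-b_0|^p.
\end{equation}

\begin{theorem}[Rays of finite type]\label{thm:type}
If $(b_0,\rho_0)$ is a zero of finite type, then $\dotT_{b_0}B\subset\calW_\sigma$. If all zeros are of finite type and $Z$ is their projection to $B$, then $\calW_\sigma=\Gamma_\sigma\cup\dotT B|_Z$.
\end{theorem}

For the second situation let $C_b$ be the cone of $v\in T_bB$ with $A_{b,\rho}(v)\ge0$ for all $\rho$. Let $C^\circ$ be the set of $(b,\tau)$ with $\tau\le0$ on $C_b$. Under \eqref{A}, the polar-cone bounds below are \cite[Corollary 3]{S}.

\begin{theorem}[Localised null-positive variations]\label{thm:positive}
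Let $g_b=g_0+\vartheta k_b$, where $0\le\vartheta\in C_0^\infty(\{t_-<t<t_+\})$ and $k_b$ is a smooth family of symmetric tensors. Suppose there is $v\in\R^N$ such that $(\partial_vk_b)(X,X)>0$ for all $b$ and all nonzero $g_b$-null vectors $X$ over $\supp\vartheta$. Then, for all $s\le r$,
\[
 \WF_{r,s}(U^\spos)=\overline\Gamma_\spos\subset C^\circ,\qquad
 \WF_{r,s}(U^\sneg)=\overline\Gamma_\sneg\subset-C^\circ.
\]
\end{theorem}

\begin{corollary}\label{cor:Dirac}
Theorems~\ref{thm:main}--\ref{thm:positive} hold for the Dirac evolution $V_b$ and its components $V_b^\sigma$ of \cite[Section 7]{S}, with $H^r$ in place of $\calH^r$.
\end{corollary}

We do not determine the wavefront set of a general family at the critical exponent. It can be strictly larger than $\calW_\sigma$ (Section~\ref{sec:endpoint}), so Theorem~\ref{thm:main} does not extend to that case.

Besides the kernel construction of \cite{S,Stress}, the proofs draw on several earlier ideas. The Petrovsky condition is modelled on the criterion for lacunas of hyperbolic equations \cite{Pe,ABG}. In the analytic category, Lebeau \cite{Le} bounded wavefront sets of characteristic restrictions by complexified Lagrangians. The necessity part of Theorem~\ref{thm:main} uses a weighted integral formula of Berndtsson--Andersson type \cite{BA}, obtained from the Kuranishi trick and a contour deformation as in \cite{Sj}. Formulas involving $\overline\Gamma_\sigma$ have an analogue for group representations \cite{HW}. Theorem~\ref{thm:smoothing} rests on a converse to the principle of non-stationary phase. For real-analytic phases, the absence of rapid decay at a critical point was conjectured by Palamodov and proved by Jeddi \cite{Je}; see also \cite{Ba}. We need smooth complex phases and the optimal exponent, which we obtain from Varchenko's mixed Hodge structure \cite{Va}.

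Section~\ref{sec:local} gives the local form of the evolution. Sections~\ref{sec:Petrovsky} and~\ref{sec:exact} prove Theorem~\ref{thm:main}, and Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. Theorems~\ref{thm:smoothing} and~\ref{thm:type} are proved in Section~\ref{sec:degenerate}, and Theorem~\ref{thm:positive} in Section~\ref{sec:positive}. The examples are in Section~\ref{sec:examples}. Appendix~\ref{app} contains the lower bound for oscillatory integrals.

\subsection{Notations and Conventions}\label{sec:notation}

We write $\dotT B=T^*B\setminus0$ and $\hat u(\zeta)=\int e^{-\rmi b\cdot\zeta}u(b)\,\der b$. The dot product on $\C^N$ is bilinear, and $\partial[-1,1]=[1]-[-1]$.

Let $u$ be a distribution on $B$ with values in a Banach space. Then $(b_0,\zeta_0)\notin\WF(u)$ means that $\|\widehat{\chi u}\|$ decreases rapidly in an open cone $V\ni\zeta_0$, for some cutoff $\chi$ equal to one near $b_0$. The set $\WF^\nu(u)\subset\WF(u)$ is defined in the same way by the estimates
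\[
 \sup_b\|\psi(D_b/T)(\chi u)(b)\|=O(T^{-\nu}),\qquad T\to\infty,\quad\psi\in C_0^\infty(V),
\]
where $D_b=-\rmi\partial_b$. Both kinds of estimate are preserved by multiplication with norm-smooth operator families, with constants depending on finitely many of their derivatives.

\section{The local form of Cauchy evolution}\label{sec:local}

We use the following facts from \cite[Theorem 5 and Section 3.1]{S}, none of which requires \eqref{A}. The $\Pi_b^\sigma$ are smooth families of pseudodifferential operators, bounded on each $\calH^r$. The operator $U_b-U_b^\spos-U_b^\sneg$ has a jointly smooth kernel. The joint kernel of $U^\sigma$ is a classical Lagrangian distribution for the relation
\[
 \{(b,\tau_b^\sigma(\rho);\kappa_b^\sigma(\rho);\rho)\}.
\]
At fixed $b$ it has order zero with respect to the scale $\calH^r$, and its matrix principal symbol vanishes nowhere.

It follows that each wavefront set of $U$ is the union of those of $U^\spos$ and $U^\sneg$. The same facts are established for $V^\sigma$ in \cite[Section 7.2]{S}, and \cite[Corollary 2]{S} is the Dirac version of \cite[Theorem 1]{S}. Since we use nothing else about the equation, Corollary~\ref{cor:Dirac} needs no separate proof.

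Fix $\sigma,r,s$ and put $\delta=r-s$. Choose diagonal elliptic pseudodifferential isomorphisms $J_-:\calH^r(\Sigma_-)\to L^2$ and $J_+:\calH^s(\Sigma_+)\to L^2$, and set
\[
 W_b=J_+U_b^\sigma J_-^{-1}.
\]
We have to study this family, of order $-\delta$, in the $L^2$ operator norm.

Given $(b_0,\rho_0)$, there are coordinates $y$ on $\Sigma_-$ in which $(x,\eta)$ parametrises the graph of $\kappa_{b_0}^\sigma$ locally \cite[Proposition 25.3.3]{Ho}. Then $(b,x,\eta)$ parametrises the joint relation. As this is a conic Lagrangian, the restriction $S$ of $y\cdot\eta$ to it satisfies \eqref{eq:S}. Let $\theta_0$ correspond to $\rho_0$. Let $Q$ be a scalar pseudodifferential operator of order zero, with kernel supported in the chart and small microsupport near $\rho_0$. For $b$ near $b_0$ we then have
\begin{equation}\label{eq:local}
 W_bQ\equiv\Op_b(a),\qquad
 \Op_b(a)f(x)=(2\pi)^{-n}\int e^{\rmi S(b,x,\eta)}a(b,x,\eta)\hat f(\eta)\,\der\eta,
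\end{equation}
modulo a jointly smooth kernel that is rapidly decreasing in $y\in\R^n$. Here $a$ is a classical matrix symbol of order $-\delta$, supported where $|\eta|\ge1$ in a small conic neighbourhood of $\theta_0$. If $Q$ is elliptic at $\rho_0$, some entry $a_*$ of $a$ is elliptic at $(b_0,\theta_0)$. By a microlocal partition of unity, upper bounds for $W$ reduce to upper bounds for the operators \eqref{eq:local}.

We shall use that $\Op_b(a)$ is bounded on $L^2$ for every amplitude with such a support and
\begin{equation}\label{eq:half}
 |\partial_x^\alpha\partial_\eta^\beta a|\le C_{\alpha\beta}|\eta|^{(|\alpha|-|\beta|)/2}.
\end{equation}
The norm is controlled by finitely many $C_{\alpha\beta}$, locally uniformly in $b$; see \cite{GU,DS}.

For lower bounds we use the complex phase
\begin{equation}\label{eq:Psi}
 \Psi(b,\theta)=S(b,\theta)-S(b_0,\theta_0)-\partial_\theta S(b_0,\theta_0)\cdot(\theta-\theta_0)+\rmi|\theta-\theta_0|^2.
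\end{equation}

\begin{lemma}\label{lem:packets}
Let $\varphi\in C_0^\infty(\R^{N+2n})$ be supported sufficiently near $(b_0,\theta_0)$. For large $\lambda$,
\[
 m_\lambda(b):=\lambda^{n-\delta}\int e^{\rmi\lambda\Psi(b,\theta)}\varphi(b,\theta)\,\der\theta
 =\sum_{k\in\mathbb Z^{2n}}c_{k,\lambda}(b)\langle g_{k,\lambda},W_bf_{k,\lambda}\rangle+e_\lambda(b).
\]
The sections $f_{k,\lambda},g_{k,\lambda}$ are smooth and uniformly bounded in $L^2$. The functions $c_{k,\lambda},e_\lambda$ are supported in the projection of $\supp\varphi$, and $\sum_k\|c_{k,\lambda}\|_{C^j}+\|e_\lambda\|_{C^j}\le C_j$ for all $j$.
\end{lemma}

\begin{proof}
Take $Q$ elliptic at $\rho_0$. The functions $\varphi/(\lambda^\delta a_*(b,x,\lambda\eta))$ are bounded in $C_0^\infty$. By Fourier expansion they equal $\sum_kc_{k,\lambda}(b)e^{\rmi k\cdot\theta}\chi_1(x)\chi_2(\eta)$, with fixed cutoffs and coefficients as stated. The variables separate in $\Psi-S$, so
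\[
 e^{\rmi\lambda(\Psi-S)}e^{\rmi k\cdot\theta}\chi_1(x)\chi_2(\eta)=\overline{g(x)}\,\hat f(\lambda\eta)
\]
with $|g|\le\lambda^{n/4}e^{-\lambda|x-x_0|^2}$ and $|\hat f(\lambda\eta)|\le\lambda^{-n/4}e^{-\lambda|\eta-\eta_0|^2}$. Both $f$ and $g$ are bounded in $L^2$, and $m_\lambda=(2\pi)^n\sum_kc_{k,\lambda}\langle g,\Op_b(a_*)f\rangle$. Place $f,g$ in the components corresponding to $a_*$ and apply \eqref{eq:local}.
\end{proof}

Thus microlocal regularity of $W$ at $(b_0,\zeta_0)$, of finite or infinite order, is inherited by $m_\lambda$ uniformly in $\lambda$, once $\supp\varphi$ is small enough.

\section{The Petrovsky condition}\label{sec:Petrovsky}

The next lemma turns the Petrovsky condition into an upper bound and its failure into a lower bound. Both are uniform over all polynomials of a given degree.

\begin{lemma}\label{lem:Petrovsky}
There are a constant $C$ and a bounded set $\mathcal B\subset C_0^\infty(D)$, depending only on $N$ and $d$, with the following properties. Let $q$ be a real polynomial of degree at most $d$ with coefficients bounded by $\Lambda\ge1$. Let $h\ge1$ and $f(w)=h(w\cdot w-\rmi q(w))$.
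\begin{enumerate}
\item[(i)] If $q$ satisfies the Petrovsky condition, then for every polynomial $g$
\[
 \Big|\int_De^{-f}g\,\der x\Big|\le Ce^{-h/2}\sup_{w\in\C^N,\,|w|\le1}|g(w)|.
\]
\item[(ii)] If it does not, then
\[
 1\le C(h\Lambda)^{3N}\Big(e^{h/2}\sup_{\varphi\in\mathcal B}\Big|\int_De^{-f}\varphi\,\der x\Big|+e^{-h/4}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\Omega_q=\{|w|\le1,\ \Re f\ge h/2\}$. We first construct chains of bounded mass. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the space of polynomials $q$ is a finite union of semialgebraic sets, over each of which a semialgebraic family of homeomorphisms of $\C^N$ carries one pair $(\Omega_{q_0},\partial D)$ to $(\Omega_q,\partial D)$. If $q_0$ satisfies the condition, a triangulation gives a semialgebraic chain in $\Omega_{q_0}$ with boundary $\partial D$. Otherwise Alexander duality gives a compact piecewise linear integral $N$-cycle in $\C^N\setminus\Omega_{q_0}$ whose linking number with $\partial D$ is nonzero.

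Transport these finitely many chains by the homeomorphisms. In a semialgebraic family of sets of dimension at most $N$, the $N$-volumes inside a fixed ball are uniformly bounded \cite[Chapter 5]{YC}. In case (i) we thus obtain a chain $X$ in $\Omega_q$ with $\partial X=\partial D$. In case (ii) we obtain an integral cycle $Y$ in $\C^N\setminus\Omega_q$ linking $\partial D$. Their masses in $\{|w|\le2\}$ are at most $C$. Stokes' formula is valid for such chains \cite{He}.

In case (i) the closed form $e^{-f}g\,\der w_1\wedge\dots\wedge\der w_N$ has the same integral over $D$ and over $X$, which proves the estimate.

Consider case (ii). Apply Sard's theorem to the map $\Im$ on the strata of $Y$. After an arbitrarily small translation, $Y$ still avoids $\Omega_q$ and meets $\R^N$ transversally in finitely many smooth points. Those in $D$ satisfy $|x|^2<\frac12$, and their algebraic number is a nonzero integer.

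Write $f(x)-f(y)=(x-y)\cdot p(x,y)$, with a polynomial map $p$ whose coefficients are $O(h\Lambda)$. For $x\in\R^N$, $y\in\C^N$ and $t\ge0$ put
\[
 u=x-y,\qquad \xi=p(x,y)+t\bar u,\qquad\text{so that}\quad u\cdot\xi=f(x)-f(y)+t|u|^2.
\]
The pullback of the closed form
\[
 e^{-u\cdot\xi}\,\der u_1\wedge\dots\wedge\der u_N\wedge\der\xi_1\wedge\dots\wedge\der\xi_N
\]
can be written as $\omega_t+\der t\wedge\beta_t$, where $\omega_t,\beta_t$ are forms in $(x,y)$ and $\partial_t\omega_t=\der\beta_t$. For $u\ne0$,
\[
 \omega_0=e^{f(y)-f(x)}\omega',\qquad\int_0^\infty\beta_t\,\der t=e^{f(y)-f(x)}\beta'.
\]
The coefficients of $\omega'$ are polynomials of bounded degree and of size $O((h\Lambda)^N)$. Those of $\beta'$ are sums of such polynomials multiplied by $\bar u_j|u|^{-2k}$, $1\le k\le N$.

Choose $\chi_1\in C_0^\infty(\R^N)$ equal to one for $|x|^2\le\frac34$ and supported in $|x|^2\le\frac45$. Choose $\chi_2\in C_0^\infty(\C^N)$ equal to one for $|y|^2\le\frac9{10}$ and supported in $|y|<1$. Put
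\[
 J(t)=\int_{\R^N\times Y}\chi_1(x)\chi_2(y)\,\omega_t.
\]
As $t\to\infty$ the integral concentrates at the intersection points, near which $u$ is a coordinate on $\R^N\times Y$. Rescaling $u$ by $t^{-1/2}$ shows that each contributes its intersection multiplicity times one fixed Gaussian integral of modulus $(2\pi)^N$. Hence $|J(\infty)|\ge1$. On the other hand, Stokes' formula gives
\begin{equation}\label{eq:link}
 J(\infty)=\int_{\R^N\times Y}e^{f(y)-f(x)}\big(\chi_1\chi_2\,\omega'-\chi_1\,\der\chi_2\wedge\beta'-\chi_2\,\der\chi_1\wedge\beta'\big).
\end{equation}

On $Y\cap\supp\chi_2$ we have $\Re f(y)<h/2$. In the second term of \eqref{eq:link}, $|u|$ is bounded below by an absolute constant. For fixed $y$ and a fixed unit tangent $N$-vector of $Y$, the first two terms are therefore $(h\Lambda)^Ne^{f(y)-f(x)}\varphi(x)\,\der x$, with $\varphi$ in a bounded set $\mathcal B$ depending only on $N,d$. In the third term $\Re f(x)\ge3h/4$. The exponential is then at most $e^{-h/4}$. Since $|\nabla f|\le Ch\Lambda$ on the unit ball, also $|u|\ge c/\Lambda$, and so $|\beta'|\le C(h\Lambda)^{3N}$. Integration over $Y$ proves (ii).
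\end{proof}

\begin{remark}\label{rem:linear}
The Petrovsky condition holds if the linear part $\ell\cdot w$ of $q$ has $|\ell|\ge6$ and the higher coefficients are at most $\varepsilon(N,d)|\ell|$. Indeed, put $y=(1-|x|^2)/2$. The disc $x+\rmi y\ell/|\ell|$, $x\in D$, has boundary $\partial D$. On it $\Im q\ge|\ell|y/2$, so it lies in $\Omega_q$.
\end{remark}

\section{Exact parameter wavefront sets}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s_0<\min(r,s)$. Clearly $\WF_{r,s_0}(U^\sigma)\subset\WF_{r,s}(U^\sigma)$. By subcriticality, $\widehat{\chi U^\sigma}$ has polynomial growth in $\calL(\calH^r,\calH^{s'})$ for some $s'>s$. Interpolation between $s_0$ and $s'$ gives the reverse inclusion. We may therefore assume $\delta>0$.

Both implications use the following expansion. If $\mu=h\lambda$ and $T=hR^2$, then, with $q$ as in \eqref{eq:q},
\begin{equation}\label{eq:Taylor}
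 \mu S(b+w/R,\theta)-T\zeta\cdot(b+w/R)=\mathrm{const}+hq(w)+he(w),
\end{equation}
where the constant is real and $\|e\|_{C^k(D)}\le C_k\lambda R^{-d-1}$ for every $k$.

\emph{Sufficiency.} We may take $O=O_1\times O_2$. Let $\chi\in C_0^\infty(O_1)$ have small support, and consider a piece \eqref{eq:local} with $S=S_j$ and amplitude supported in the cone over $\Theta_j$. Fix $L\ge1$. We claim that
\begin{equation}\label{eq:scalar}
 \int e^{\rmi\mu S(b',\theta)-\rmi T\zeta\cdot b'}\chi(b')a(b',x,\mu\eta)\,\der b'=O(T^{-\infty})
\end{equation}
uniformly for $\mu\le T^L$, $\zeta\in O_2$ and $\theta\in\Theta_j$.

Put $h=R=T^{1/3}$ and take $d\ge3L$, so that $\lambda\le R^d$. Insert $1=(T/\pi)^{N/2}\int e^{-T|b'-b|^2}\der b$ and substitute $b'=b+w/R$. The region $|w|>1$ contributes $O(e^{-h/2})$. The rest is bounded by $Ch^{N/2}$ times the supremum, over $b$ in a compact subset of $O_1$, of
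\[
 \Big|\int_De^{-h|w|^2+\rmi hq(w)}\,e^{\rmi he(w)}(\chi a)(b+w/R,x,\mu\eta)\,\der w\Big|.
\]
Replace $e^{\rmi he}$ by one and $\chi a$ by its Taylor polynomial of degree $d$ at $b$. The error is $O(R^{3L-d-1})$, and Lemma~\ref{lem:Petrovsky}(i) bounds the new integral by $Ce^{-R/2}$. As $d$ is arbitrary, \eqref{eq:scalar} follows.

Now consider $\int e^{-\rmi T\zeta\cdot b}\chi(b)\Op_b(a)\,\der b$. Its restriction to spatial frequencies at most $T^L$ has Hilbert--Schmidt norm $O(T^{-\infty})$ by \eqref{eq:scalar}. On the remaining frequencies its norm is $O(T^{-L\delta})$, because $\Op_b(a)$ is bounded from $H^{-\delta}$ to $L^2$. Since $L$ is arbitrary, $(b_0,\zeta_0)\notin\WF(W)$.

\emph{Necessity.} Suppose that $\widehat{\chi W}$ decreases rapidly in an open cone $V\ni\zeta_0$. By compactness it suffices to verify the condition for $\theta$ near a given $\theta_0\in\Theta_j$. Choose $Q$ elliptic at the corresponding point, and shrink $\supp\chi$ so that \eqref{eq:local} applies.

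For $\xi\in V$ and $\mu\ge1$, apply $\widehat{\chi W}(\xi)Q$ to the plane wave $e^{\rmi\mu y\cdot\eta}$. The result is $O(\langle\xi\rangle^{-\infty})$ in $L^2$ and $O(\mu^{2n})$ in $H^{2n}$. It is therefore $\mu^nO(\langle\xi\rangle^{-\infty})$ in $H^n\subset C^0$. Evaluating at $x$, we find that
\[
 G(b')=\chi(b')e^{\rmi\mu S(b',\theta)}a_*(b',x,\mu\eta)
\]
satisfies $|\hat G(\xi)|\le C_k\mu^n\langle\xi\rangle^{-k}$ in $V$. Also $|\hat G|\le C$ everywhere.

Let $u$ be supported in a small fixed neighbourhood of $b_0$, with $\|u\|_{C^k}\le C_kT^{k/2}$ for all $k$. We claim that, for $\zeta$ near $\zeta_0$ and all $\mu>0$,
\begin{equation}\label{eq:test}
 \int e^{\rmi\mu S(b',\theta)-\rmi T\zeta\cdot b'}u(b')\,\der b'=\langle\mu\rangle^{n+\delta}O(T^{-\infty}).
\end{equation}
For bounded $\mu$ this follows by integration by parts. For large $\mu$ the Fourier transform of $u/a_*$ is bounded by $C_k\mu^\delta\langle\xi/\sqrt T\rangle^{-k}$. Its convolution with $\hat G$, evaluated at $T\zeta$, gives \eqref{eq:test}.

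Fix $d$, let $\lambda\le R^d$, and put $h=K\log R$ with $K>12Nd$. Then $he$ is bounded in $C^\infty(D)$. For $b$ near $b_0$ and $\varphi\in\mathcal B$, the function
\[
 u(b+w/R)=\varphi(w)e^{-h|w|^2-\rmi he(w)}
\]
is admissible in \eqref{eq:test}, since $R\sqrt h=\sqrt T$. By \eqref{eq:Taylor},
\[
 \sup_{\varphi\in\mathcal B}\Big|\int_De^{-h|w|^2+\rmi hq(w)}\varphi(w)\,\der w\Big|=O(R^{-\infty}).
\]
The coefficients of $q$ are $O(R^d)$. If $q$ violated the Petrovsky condition, Lemma~\ref{lem:Petrovsky}(ii) would give
\[
 1\le C(R^d\log R)^{3N}\big(R^{K/2}O(R^{-\infty})+R^{-K/4}\big).
\]
This is impossible for $R\ge R_d$, uniformly in $b,\zeta,\theta,\lambda$. The neighbourhoods used do not depend on $d$, so the proof is complete.
\end{proof}

\section{Wavefront sets of finite order}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We begin with the lower bound. Let $\tau_0=\partial_bS(b_0,\theta_0)\ne0$ and take $\varphi(b_0,\theta_0)=1$ in Lemma~\ref{lem:packets}. The functions $\lambda^\delta m_\lambda$ are uniformly bounded. The substitution $\theta=\theta_0+z/\sqrt\lambda$ gives
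\[
 \lambda^\delta m_\lambda(b_0+u/\lambda)\longrightarrow c\,e^{\rmi u\cdot\tau_0},\qquad
 c=\int e^{\frac\rmi2\partial_\theta^2S(b_0,\theta_0)(z,z)-|z|^2}\der z\ne0.
\]
By dominated convergence, $\lambda^\delta\psi(D_b/\lambda)m_\lambda(b_0)\to c\,\psi(\tau_0)$. Hence $(b_0,\tau_0)\in\WF^\nu(W)$ for $\nu>\delta$. Since $\WF^\nu(W)$ is closed, it contains $\overline\Gamma_\sigma$.

For the upper bounds decompose $\chi\Op_b(a)=\sum_\lambda\lambda^{-\delta}F^\lambda_b$ dyadically in $|\eta|\sim\lambda$. After rescaling $\eta$, the operator $F_b^\lambda$ has phase $\lambda S(b,\theta)$ and an amplitude bounded in $C_0^\infty$. Finitely many pieces form a smooth family, so we may assume that $\lambda$ is large. Since $\|\partial_b^\alpha F_b^\lambda\|\le C\lambda^{|\alpha|}$, we have
\[
 \|\psi(D_b/T)F^\lambda\|\le C_k\min\big(1,(\lambda/T)^k\big),\qquad\psi\in C_0^\infty(\R^N\setminus0).
\]
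Summation gives $O(T^{-\delta})$, and so $\WF^\delta(W)=\varnothing$.

Let $(b_0,\zeta_0)\notin\overline\Gamma_\sigma$. Choose $\chi$ and an open cone $V\ni\zeta_0$, not containing zero, such that $\partial_bS\notin V$ for $b$ near $\supp\chi$. We show that, for $\psi\in C_0^\infty(V)$ and all $k$,
\begin{equation}\label{eq:cubic}
 \|\psi(D_b/T)F^\lambda\|\le C_k\min\big(1,(\lambda^{1/3}/T)^k\big).
\end{equation}
Summation with $k>3\delta$ then gives $O(T^{-3\delta})$, as required.

By a partition of unity, assume that $\psi$ is supported in a ball of radius $c$ about a point $\zeta_1$, and that the concentric ball of radius $4c$ lies in $V$. We may also assume $\lambda^{1/3}\le\varepsilon T$ with $\varepsilon$ small. Cover the support of the amplitude by balls in $(b,\theta)$ of radius $\varrho=\lambda^{-1/3}$ with bounded overlap, and take an associated partition of unity.

On each doubled ball, $\lambda\partial_bS$ differs from its affine Taylor approximation $\mathcal A$ by at most $C\lambda\varrho^2\le cT$. The image of the doubled ball under $\mathcal A$ is thus a convex set at distance at least $3cT$ from $T\zeta_1$. Hence there is a unit vector $v$ such that, for $\zeta\in\supp\psi$,
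\[
 \ell_0=v\cdot(\mathcal A-T\zeta)\ge2cT,\qquad
 \ell=v\cdot(\lambda\partial_bS-T\zeta)\ge\ell_0/2.
\]
The affine function $\ell_0$ is positive on the doubled ball, so $\varrho|\nabla_{b,\theta}\ell_0|\le\ell_0$ on the original ball. All derivatives $(\varrho\partial_{b,\theta})^\alpha(\ell-\ell_0)$ are $O(\lambda\varrho^2)=O(T)$. Consequently
\[
 |(\varrho\partial_{b,\theta})^\alpha\partial_\zeta^\beta\ell^{-1}|\le C_{\alpha\beta}T^{-1}.
\]

In the formula
\[
 \psi(D_b/T)F^\lambda(b')=\Big(\frac T{2\pi}\Big)^N\iint e^{\rmi T(b'-b)\cdot\zeta}\psi(\zeta)F_b^\lambda\,\der b\,\der\zeta
\]
integrate by parts $k$ times on each ball, using $(\rmi\ell)^{-1}v\cdot\partial_b$, and sum over the balls. The amplitude becomes $(T\varrho)^{-k}a_k(b,\theta,\zeta)$, with all $(\varrho\partial_\theta)^\alpha\partial_\zeta^\beta a_k$ bounded. Integration in $\zeta$ produces the factor $\langle T(b'-b)\rangle^{-N-1}$ times an amplitude with the same bounds in $\theta$. Since $\varrho\ge\lambda^{-1/2}$, that amplitude satisfies \eqref{eq:half} in the original variables. Taking the $L^2$ operator norm and integrating in $b$ proves \eqref{eq:cubic}.
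\end{proof}

\section{Degenerate rays and parameter averaging}\label{sec:degenerate}

The following result is proved in Appendix~\ref{app}. The critical point need not be isolated.

\begin{theorem}\label{thm:osc}
Let $f$ be a smooth complex function near $0\in\R^m$, $m\ge2$, with $\Re f\ge0$, $f(0)=0$ and $\der f(0)=0$. For every $\beta>m/2$ and every neighbourhood of zero there is a test function $\varphi$ supported in it such that
\[
 \limsup_{\lambda\to\infty}\lambda^\beta\Big|\int e^{-\lambda f}\varphi\,\der x\Big|=\infty.
\]
\end{theorem}

If $\tau_{b_0}^\sigma(\rho_0)=0$, then by \eqref{eq:S} and \eqref{eq:Psi} this applies to $f=-\rmi\Psi$ at $(b_0,\theta_0)$, with $m=N+2n$.

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
That (a) implies (b) is part of \cite[Theorem 1]{S}, and (b) implies (c). Assume (c). By the closed graph theorem, $U$ is a distribution with values in $\calL(\calH^r,\calH^s)$. So is $U\Pi^\sigma$, and hence $W\in\calD'(B;\calL(L^2))$. Lemma~\ref{lem:packets} now shows that $\int m_\lambda\,\der b$ is bounded, that is,
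\[
 \iint e^{\rmi\lambda\Psi}\varphi\,\der\theta\,\der b=O(\lambda^{-n-(s-r)})
\]
for all $\varphi$ supported near $(b_0,\theta_0)$. If $(b_0,\rho_0)$ were a zero of $\tau^\sigma$, Theorem~\ref{thm:osc} would give $n+s-r\le(N+2n)/2$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Take $\delta>0$, assume $b_0=0$, and put $z=(b,\theta-\theta_0)$. With $\rho=(\partial_\eta S,\eta)$, formulas \eqref{eq:S} and \eqref{eq:Psi} show that $|\nabla\Psi|$ is comparable to
\[
 |\tau_b^\sigma(\rho)|+|\rho-\rho_0|+|\kappa_b^\sigma(\rho)-\kappa_0^\sigma(\rho_0)|.
\]
The maps $\tau_b^\sigma,\kappa_b^\sigma$ are locally Lipschitz and $|\nabla\Psi|\ge|\theta-\theta_0|$. Thus \eqref{eq:type} gives $|\nabla\Psi|\ge c|z|^p$.

Suppose $(0,\zeta_0)\notin\WF(W)$. For $\varphi$ of small support put
\[
 I_\lambda(\zeta)=\iint e^{\rmi\lambda\Psi-\rmi\lambda^\varepsilon b\cdot\zeta}\varphi\,\der\theta\,\der b,\qquad\varepsilon=\frac1{8p}.
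\]
By Lemma~\ref{lem:packets}, $I_\lambda=O(\lambda^{-\infty})$ on a fixed ball about $\zeta_0$.

Let $\zeta$ range over a bounded set, and split the integral by a cutoff at $|z|\sim\lambda^{-2\varepsilon}$. On the outer part $|\nabla\Psi|\ge c\lambda^{-1/4}$, and each derivative of the amplitude costs at most $\lambda^{1/4}$. This part is $O(\lambda^{-\infty})$ by \cite[Theorem 7.7.1]{Ho}. On the inner part $\lambda^\varepsilon b\cdot\zeta=O(\lambda^{-\varepsilon})$. Expanding the exponential shows that, for each $k$, $I_\lambda$ is a polynomial in $\zeta$ of degree less than $k$ up to $O(\lambda^{-k\varepsilon})$.

This polynomial is $O(\lambda^{-k\varepsilon})$ on a fixed ball, and hence also at $\zeta=0$. Therefore $I_\lambda(0)=O(\lambda^{-\infty})$ for all such $\varphi$, which contradicts Theorem~\ref{thm:osc}. The second assertion follows by applying \cite[Theorem 1]{S} on the open set $B\setminus Z$.
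\end{proof}

\section{Localised null-positive variations}\label{sec:positive}

We use Glaeser's inequality: a nonnegative smooth function $u$ satisfies $|\der u|\le Cu^{1/2}$ on compact sets. All estimates in this section are locally uniform in $(b,\rho)$.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Parametrise the bicharacteristics of the sheet $\sigma$ by $t\in[t_-,t_+]$. They solve an equation $\dot z=X(b,z)$ with initial value independent of $b$. To take higher derivatives, embed $T^*M$ in a Euclidean space and extend all functions by a tubular retraction. Since $g_b^{-1}-g_0^{-1}$ is a smooth multiple of $\vartheta$,
\[
 \partial_b^\alpha X=O(\vartheta+|\der\vartheta|)=O(\vartheta^{1/2}),\qquad\alpha\ne0.
\]
Put $I(b,\rho)=\int\vartheta(z(t))\,\der t$. Gronwall's inequality, the Cauchy--Schwarz inequality and induction on $|\alpha|$ give $\partial_b^\alpha z=O(I^{1/2})$ for $\alpha\ne0$.

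The covector $\tau=\tau_b^\sigma(\rho)$ has the form $\int\vartheta(z)G(b,z)\,\der t$ with $G$ smooth. By hypothesis $G(v)$ has a fixed sign and does not vanish on null covectors over $\supp\vartheta$. Hence $|\tau|$ is comparable to $I$. Each term of $\partial_b^\alpha\tau$ contains $\vartheta$, or $\der\vartheta$ and a derivative of $z$, or two derivatives of $z$. Therefore
\begin{equation}\label{eq:tame}
 |\partial_b^\alpha\tau|\le C_\alpha I\le C_\alpha'|\tau|.
\end{equation}
In particular $|\tau_b^\sigma(\rho)-\tau_{b_0}^\sigma(\rho)|\le C|b-b_0||\tau_{b_0}^\sigma(\rho)|$. So each fibre of $\overline\Gamma_\sigma$ is the closure of the fibre of $\Gamma_\sigma$. The fibre of $C^\circ$ over $b$ is a closed cone containing all $-A_{b,\rho}$, and the two inclusions follow.

We transfer \eqref{eq:tame} to the coordinates $(b,\theta)$. Let $\calI_e$ consist of the smooth functions $u$ with $\partial_b^\alpha u=O(I^e)$ for all $\alpha$, the derivatives being taken at fixed $\rho$. These spaces are ideals, and $\calI_{1/2}\calI_{1/2}\subset\calI_1$. Glaeser's inequality, applied to $I$ and to $CI+\partial_b^\alpha u$, shows that $\partial_\rho\calI_1\subset\calI_{1/2}$. Hence also $\partial_\theta\calI_1\subset\calI_{1/2}$. With $\rho=(y,\eta)$ and $y=\partial_\eta S$,
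\[
 \partial_{b_j}\big|_\theta=\partial_{b_j}\big|_\rho+(\partial_\eta\partial_{b_j}S)\cdot\partial_y.
\]
Since $\partial_{b_j}S=\tau_j\in\calI_1$, this vector field preserves $\calI_1$. By homogeneity we obtain, for $\alpha\ne0$,
\[
 |\partial_b^\alpha S|\le C|\partial_bS|,\qquad
 |\partial_x\partial_b^\alpha S|+|\eta||\partial_\eta\partial_b^\alpha S|\le C|\eta|^{1/2}|\partial_bS|^{1/2}.
\]

Let $(b_0,\zeta_0)\notin\overline\Gamma_\sigma$. For $b$ near $b_0$ and $|\zeta|\ge1$ in a small cone about $\zeta_0$, the vector $\Xi=\partial_bS-\zeta$ satisfies $|\Xi|\ge c(|\partial_bS|+|\zeta|)$. Consequently
\[
 |\partial_b^\gamma\partial_x^\alpha\partial_\eta^\beta\Xi|\le C|\eta|^{(|\alpha|-|\beta|)/2}|\Xi|,\qquad|\eta|\ge1.
\]
For $|\alpha|+|\beta|\le1$ this follows from the preceding display, and otherwise from homogeneity alone. Integrate by parts $k$ times in $\int e^{-\rmi b\cdot\zeta}\chi\Op_b(a)\,\der b$, using $-\rmi|\Xi|^{-2}\Xi\cdot\partial_b$. As $\delta\ge0$, the new amplitude is $|\zeta|^{-k}$ times one satisfying \eqref{eq:half}. Thus $\WF_{r,s}(U^\sigma)\subset\overline\Gamma_\sigma$. The reverse inclusion follows from Theorem~\ref{thm:finite}, since $\WF_{r,s}$ increases with $s$.
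\end{proof}

\section{Examples on a flat cylinder}\label{sec:examples}

We adapt the family in \cite[Section 4.1]{S}. Let $\phi$ be smooth and real near $0\in\R^N$, with $\phi(0)=0$. Let $\vartheta\in C_0^\infty((0,1))$ be real with integral one. On $\R\times S^1$ take
\[
 g_b=(1+\phi(b)\vartheta(t))^2\der t^2-\der x^2,\qquad P_b=\Box_{g_b},\qquad t_-=0,\quad t_+=1.
\]
On polarised data with Fourier index $\pm k$, $k\ge1$, the operator $U_b^\sneg$ is multiplication by $e^{\rmi k(1+\phi(b))}$. The positive sheet has the conjugate factor, and the zero mode is smooth in $b$. For the negative sheet $S=x\eta+(1+\phi(b))|\eta|$, and $A_{b,\rho}=|\eta|\,\der\phi(b)$.

Suppose that $b^{(j)}\to0$, $T_j\to\infty$, $k_j\in\mathbb N$, and
\[
 k_j\big(\phi(b^{(j)}+w/T_j)-\phi(b^{(j)})\big)\longrightarrow\Phi(w)
\]
pointwise. Then $|\psi(D_b/T_j)(\chi e^{\rmi k_j\phi})(b^{(j)}+w/T_j)|\to|\psi(D_w)e^{\rmi\Phi}(w)|$ by dominated convergence. For $\delta\ge0$ it follows that
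\begin{equation}\label{eq:blowup}
 T_j^\nu k_j^{-\delta}\to\infty\quad\Longrightarrow\quad
 \{0\}\times\big(\supp\widehat{e^{\rmi\Phi}}\setminus0\big)\subset\WF^\nu_{r,s}(U^\sneg).
\end{equation}
For a cubic form $\phi$ this applies with $\Phi=\phi$, $k_j=T_j^3$ and any $\nu>3\delta$.

\subsection{Optimality of the thresholds}\label{sec:sharp}

For $\phi=|b|^2$ condition \eqref{A} fails at zero. Stationary phase gives $\int\varphi e^{\pm\rmi k\phi}\der b=O(k^{-N/2})$, so averaging gains $N/2$ derivatives.

For $\phi=b_1^3+b_2^3$ the fibre of $\overline\Gamma_\spos\cup\overline\Gamma_\sneg$ over zero is $\{\zeta\ne0:\zeta_1\zeta_2\ge0\}$. The Fourier transform of $e^{\rmi\phi}$ is a product of Airy functions and has full support. By \eqref{eq:blowup}, $\WF^\nu_{r,s}(U)$ contains all of $\dotT_0B$ for every $\nu>3\delta$.

\subsection{Dependence on parity}\label{sec:parity}

Let $\phi=b_1\,u\cdot v$, where $b=(b_1,u,v)\in\R\times\R^p\times\R^p$, with dual variables $(\zeta_1,\alpha,\beta)$. The fibre of $\overline\Gamma_\sneg$ over zero consists of the nonzero points of the cone $\{\zeta_1\,\alpha\cdot\beta\ge0\}$. Outside this cone the Fourier transform of $e^{\rmi\phi}$ is the oscillatory integral
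\[
 (2\pi)^p\int_\R|b_1|^{-p}e^{-\rmi\alpha\cdot\beta/b_1-\rmi\zeta_1b_1}\der b_1
 =c\,(1-(-1)^p)\int_0^\infty y^{-p}e^{-|\alpha\cdot\beta|/y-|\zeta_1|y}\der y,
\]
where $|c|=(2\pi)^p$. The identity follows by rotating both half-lines onto the imaginary half-axis on which the exponential decays.

If $p$ is odd, \eqref{eq:blowup} shows that $\calW_\sneg$ contains all of $\dotT_0B$. If $p$ is even, the uniformly bounded functions $e^{\rmi k\phi}$ all have spectrum in the cone. Their localised Fourier transforms then decrease rapidly outside it, uniformly in $k$, and $\calW_\sneg$ agrees with $\overline\Gamma_\sneg$ over zero.

\subsection{The critical exponent}\label{sec:endpoint}

Let $N=1$ and $\phi'(b)=e^{-1/b^2}$. Then $|\phi^{(j)}|\le C_{j,\varepsilon}(\phi')^{1-\varepsilon}$ for $j\ge1$ and $0<\varepsilon<1$. For $\zeta$ near $-1$ the linear coefficient of \eqref{eq:q} is $\ell=\lambda\phi'(b)/R+R|\zeta|$. With $\varepsilon=1/(2d)$, the other coefficients are bounded by
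\[
 C\lambda^\varepsilon(1+\lambda\phi'(b))R^{-2}\le CR^{-1/2}\ell.
\]
Remark~\ref{rem:linear} and Theorem~\ref{thm:main} give $(0,-1)\notin\calW_\sneg$.

Now take $b^{(j)}=1/j$, $T_j=2j^3$ and $k_j=\lceil T_j/\phi'(1/j)\rceil$. Then $\Phi(w)=e^w-1$. For $\zeta\ne0$ the Fourier transform of $e^{\rmi\Phi}$ is $e^{-\rmi}e^{\pi\zeta/2}\Gamma(-\rmi\zeta)\ne0$. By \eqref{eq:blowup} with $\delta=0$, we have $(0,-1)\in\WF_{r,r}(U^\sneg)$.

\appendix

\section{Oscillatory integrals at an arbitrary critical point}\label{app}

\subsection{Periods of an isolated singularity}

Let $F$ be holomorphic near $0\in\C^m$, $m\ge2$, with $F(0)=0$ and an isolated critical point at zero. Let $X=\{|z|<\varepsilon_0,\ |F|<\varepsilon_1\}$ be a Milnor neighbourhood, with fibres $X_t=X\cap F^{-1}(t)$. The set $X^+=X\cap\{\Re F>0\}$ is homotopy equivalent to $X_{t_0}$ for $0<t_0<\varepsilon_1$. We need three classical results.

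\emph{Expansion of periods} (\cite{Ma}, \cite[Chapter 10]{AGV}). For a holomorphic $m$-form $\omega$ on $X$ and a locally constant family $\gamma(t)\in H_{m-1}(X_t)$, there is a convergent expansion
\begin{equation}\label{eq:period}
 \int_{\gamma(t)}\frac\omega{\der F}=\sum_{\alpha>-1}\sum_{j<m}a_{\alpha,j}(\omega,\gamma)\,t^\alpha(\log t)^j
\end{equation}
over a discrete set of rational $\alpha$. The \emph{order} of $\omega$ is the least $\alpha$ that occurs for some $\gamma$. The terms with this exponent, evaluated at $t_0$, define its \emph{principal part} in $H=H^{m-1}(X_{t_0};\C)$. The principal part lies in the generalised eigenspace $H_\mu$ of the monodromy with $\mu=e^{-2\pi\rmi\alpha}$.

\emph{Laplace integrals} (\cite{Ma}, \cite[Chapter 11]{AGV}). If $\Delta$ is an $m$-chain in $X$ whose boundary lies in $X^+$ and represents $\gamma$, then, for some $c>0$,
\begin{equation}\label{eq:Laplace}
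 \int_\Delta e^{-\lambda F}\omega=\int_0^{t_0}e^{-\lambda t}\int_{\gamma(t)}\frac\omega{\der F}\,\der t+O(e^{-c\lambda}).
\end{equation}

\emph{Varchenko's theorem} (\cite{Va}, \cite[Chapter 13]{AGV}). Let $\mathsf F^k\subset H$ be spanned by the principal parts of the forms of order at most $m-1-k$. Let $\mathsf N$ be the logarithm of the unipotent part of the monodromy. Let $\mathsf W$ be its weight filtration, centred at $w=m-1$ on $H_\mu$ for $\mu\ne1$, and at $w=m$ on $H_1$. Then
\begin{equation}\label{eq:Hodge}
 \operatorname{gr}^{\mathsf W}_lH=\mathsf F^k\operatorname{gr}^{\mathsf W}_lH\oplus\overline{\mathsf F^{l+1-k}\operatorname{gr}^{\mathsf W}_lH}\qquad\text{for all }k,l.
\end{equation}

\begin{lemma}\label{lem:Hodge}
Let $\gamma\in H_{m-1}(X_{t_0};\R)$. If $a_{\alpha,j}(\omega,\gamma)=0$ for all $\omega$, all $j$ and all $\alpha\le m/2-1$, then $\gamma=0$.
\end{lemma}

\begin{proof}
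Let $K\subset H$ be the annihilator of the monodromy orbit of $\gamma$. It is invariant under the monodromy, under $\mathsf N$, and under complex conjugation. By analytic continuation of \eqref{eq:period} around $t=0$, it contains the principal part of every form of order at most $m/2-1$.

Fix an eigenvalue $\mu$. Let $\alpha,\alpha'\in(m/2-2,m/2-1]$ be the exponents corresponding to $\mu$ and $\bar\mu$. Put $k=m-1-\lceil\alpha\rceil$ and $k'=m-1-\lceil\alpha'\rceil$. Then $K$ contains $\mathsf F^kH_\mu$ and $\overline{\mathsf F^{k'}H_{\bar\mu}}$.

The integer $\alpha+\alpha'$ is at least $m-3$. The sum $\lceil\alpha\rceil+\lceil\alpha'\rceil$ equals $\alpha+\alpha'$ if $\mu=1$, and $\alpha+\alpha'+1$ otherwise. In both cases $k+k'\le w+1$. By \eqref{eq:Hodge}, $\mathsf W_lH_\mu\subset K+\mathsf W_{l-1}H_\mu$ for all $l\ge w$. Since $\mathsf W_{w-1}H_\mu\subset\mathsf NH_\mu$, we obtain $H_\mu\subset K+\mathsf NH_\mu$. Iteration gives $H_\mu\subset K$, because $\mathsf N$ is nilpotent. Thus $K=H$.
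\end{proof}

\subsection{Reduction of a smooth phase}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Suppose the assertion fails. The Banach--Steinhaus theorem gives $k$ and $C$ such that
\[
 \Big|\int e^{-\lambda f}\varphi\,\der x\Big|\le C\lambda^{-\beta}\|\varphi\|_{C^k},\qquad\lambda\ge1,
\]
for all $\varphi$ supported in a small closed ball. Choose an integer $d\ge1$ with $\beta'=\beta-k/(2d)>m/2$. Let $p$ be the Taylor polynomial of $f$ of some degree $L\ge2d(\beta+1)$, and put
\[
 F=p+cq,\qquad q(z)=z_1^{2d}+\dots+z_m^{2d}.
\]
For large $c>0$ the gradient of $F$ has no zero on the unit sphere of $\C^m$. The critical set in the unit ball is then compact and analytic, hence finite. Fix such a $c$. Zero is now an isolated critical point of $F$.

On a small closed real ball $\Delta\subset X$ about zero we have $\Re F\ge cq/2$ and
\[
 |e^{-\lambda F}-e^{-\lambda f}e^{-\lambda cq}|\le C\lambda|x|^{L+1}e^{-\lambda cq/2}\le C'\lambda^{-\beta}.
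\]
Moreover $\|e^{-\lambda cq}\|_{C^k}\le C\lambda^{k/(2d)}$. A cutoff equal to one near zero changes the integrals over $\Delta$ only by exponentially small terms. Hence
\[
 \int_\Delta e^{-\lambda F}\omega=O(\lambda^{-\beta'})
\]
for every holomorphic $m$-form $\omega$ on $X$.

Let $\gamma$ be the class of $\partial\Delta\subset X^+$. A leading term $t^\alpha(\log t)^j$ in \eqref{eq:period} produces the leading term $\Gamma(\alpha+1)\lambda^{-\alpha-1}(-\log\lambda)^j$ in \eqref{eq:Laplace}. Since $\beta'>m/2$, no exponent $\alpha\le m/2-1$ occurs. Lemma~\ref{lem:Hodge} gives $\gamma=0$.

Thus $\partial\Delta$ bounds a compact chain in $X^+$, on which $\Re F\ge c_0>0$. Replacing $\Delta$ by this chain shows that, for small $\varepsilon>0$,
\[
 \int_\Delta e^{-\lambda(F(x)+\varepsilon\,x\cdot x)}\der x=O(e^{-c_0\lambda/2}).
\]
But by rescaling and dominated convergence, $\lambda^{m/2}$ times the left side tends to
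\[
 \int_{\R^m}e^{-\frac12F''(0)(u,u)-\varepsilon|u|^2}\der u.
\]
This Gaussian integral is nonzero, since $\Re F''(0)\ge0$. The contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{ABG} M.~F. Atiyah, R. Bott and L. G\aa rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients I, II}, Acta Math. 124 (1970), 109--189; 131 (1973), 145--206.

\bibitem{Ba} D. Barlet, \emph{Singularit\'es r\'eelles isol\'ees et d\'eveloppements asymptotiques d'int\'egrales oscillantes}, arXiv:math/0304008.

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

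\bibitem{DS} D. Dos Santos Ferreira and W. Staubach, \emph{Global and local regularity of Fourier integral operators on weighted and unweighted spaces}, Mem. Amer. Math. Soc. 229 (2014).

\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Estimates for singular Radon transforms and pseudodifferential operators with singular symbols}, J. Funct. Anal. 89 (1990), 202--232.

\bibitem{HW} B. Harris and T. Weich, \emph{Wave front sets of reductive Lie group representations III}, Adv. Math. 313 (2017), 176--236.

\bibitem{He} M. Herrera, \emph{Integration on a semianalytic set}, Bull. Soc. Math. France 94 (1966), 141--180.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I--IV}, Springer, 1983--1985.

\bibitem{Je} A. Jeddi, \emph{Preuve d'une conjecture de Palamodov}, Topology 41 (2002), 271--306.

\bibitem{Le} G. Lebeau, \emph{\'Equations des ondes semi-lin\'eaires II. Contr\^ole des singularit\'es et caustiques non lin\'eaires}, Invent. Math. 95 (1989), 277--323.

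\bibitem{Ma} B. Malgrange, \emph{Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 405--430.

\bibitem{Pe} I.~G. Petrovsky, \emph{On the diffusion of waves and the lacunas for hyperbolic equations}, Mat. Sb. 17 (1945), 289--370.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

\bibitem{Stress} A. Strohmaier, \emph{An analytic approach to the stress energy tensor in quantum field theory}, arXiv:2508.00487.

\bibitem{S} A. Strohmaier, \emph{Microlocal properties of Cauchy evolution under metric variations}, arXiv:2611.12488.

\bibitem{Va} A.~N. Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR-Izv. 18 (1982), 469--512.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}
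\end{document}
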